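\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\D{\mathbb D}\def\T{\mathbb T}\def\cD{\overline{\mathbb D}}
\def\K{\mathcal K}\def\M{\mathfrak M}\def\R{\mathcal R}
\def\Dy{\mathcal D}\def\St{\mathcal S}\def\a{\alpha}

\begin{document}
\title[Multipliers of Cauchy transforms]{Multipliers of Cauchy transforms and operators on bounded analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the multipliers of the space of Cauchy transforms, and of the fractional Cauchy transforms of every order $\a>0$. They are exactly the functions
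\[
\varphi(z)=\int_{\cD}\frac{d\nu(a)}{(1-\bar az)^\a}\qquad\text{with}\qquad
\sup_{|\zeta|=1}\int_{\cD}\frac{d|\nu|(a)}{|1-\bar a\zeta|^\a}<\infty .
\]
For $\a=1$ we also give an intrinsic test, in the form of a radial integrability condition. This determines the bounded Toeplitz operators on $H^\infty$ and the compact and weakly compact Hankel operators. The main tool is a representing measure for a functional on the disc algebra which is nearly optimal on all Carleson boxes at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $\a>0$, let $\K_\a$ be the space of functions on the unit disc $\D$ of the form
\[
F(z)=\int_\T\frac{d\mu(\zeta)}{(1-\bar\zeta z)^\a},
\]
where $\mu$ is a complex Borel measure on the unit circle $\T$. The norm of $F$ is the infimum of $\|\mu\|$ over all such representations. The space $\K_1$ of Cauchy transforms is the dual of the disc algebra. An analytic function $\varphi$ is a \emph{multiplier} of $\K_\a$ if $\varphi\K_\a\subset\K_\a$. We write $\M_\a$ for the algebra of multipliers, with the operator norm.

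Cauchy transforms govern the boundedness of the classical operators on $H^\infty$. T. Aguilar-Hern\'andez, M.D. Contreras and L. Rodr\'iguez-Piazza \cite{ACR} characterized the bounded integration operators $T_g(f)(z)=\int_0^zf(w)g'(w)\,dw$ on the spaces of average radial integrability $RM(p,q)$, and noted that the endpoint $H^\infty$ remained open. By a theorem of Contreras, J.A. Pel\'aez, Ch. Pommerenke and J. R\"atty\"a \cite{CPPR}, that case amounts to a uniform estimate in $\K_1$; see also \cite{AJS,SSV}. The same question for Toeplitz and Hankel operators is much older. Indeed, the Toeplitz operator with symbol $\bar\varphi$ is bounded on $H^\infty$ precisely when $\varphi\in\M_1$.

The study of $\M_1$ goes back to V.P. Havin \cite{Havin} in 1958. A bounded analytic function is a multiplier if the integrals $\int_\T|\varphi(\xi)-\varphi(\zeta)|\,|\xi-\zeta|^{-1}|d\xi|$ are bounded in $\zeta$, or if $\varphi'\in H^1$. In the other direction, every multiplier has bounded radial variation, that is, $\varphi'\in RM(1,\infty)$ (see \cite{VGH,Vinogradov} and \cite[Chapter 6]{CMR}). S.V. Hru\v s\v c\"ev and S.A. Vinogradov \cite{HV} settled the case of inner functions: the inner multipliers are the Blaschke products whose zeros satisfy the uniform Frostman condition
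\begin{equation}\label{frostman}
\sup_{\zeta\in\T}\sum_j\frac{1-|a_j|}{|1-\bar a_j\zeta|}<\infty .
\end{equation}
The spaces $\K_\a$ were introduced by T.H. MacGregor \cite{Mac}. Many necessary conditions and many sufficient conditions are known for $\M_\a$, and the inner multipliers are known for $\a<1$ \cite{HM1,HMS,HM2}. To our knowledge, no description of all the multipliers has been available for any $\a$, apart from the restatement of the definition on the kernels $(1-\bar\zeta z)^{-\a}$.

We give such a description for every $\a>0$. It shows that each multiplier, inner or not, comes from a Frostman condition. For $\varphi\in H^\infty$, let $H_{\bar\varphi}f=(\mathrm{Id}-P)(\bar\varphi f)$ be the Hankel operator on $H^2$, where $P$ is the Riesz projection. Let $U_\varphi$ be the Berezin transform of its modulus $|H_{\bar\varphi}|=(H_{\bar\varphi}^*H_{\bar\varphi})^{1/2}$:
\[
U_\varphi(w)=(1-|w|^2)\bigl\langle |H_{\bar\varphi}|k_w,k_w\bigr\rangle,\qquad k_w(z)=\frac1{1-\bar wz}.
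\]

\begin{theorem}\label{main}
Let $\varphi$ be analytic in $\D$.
\begin{enumerate}
\item Let $\a>0$. Then $\varphi\in\M_\a$ if and only if there is a complex measure $\nu$ on $\cD$ such that
\[
\varphi(z)=\int_{\cD}\frac{d\nu(a)}{(1-\bar az)^\a}\qquad\text{and}\qquad
[\nu]_\a:=\sup_{\zeta\in\T}\int_{\cD}\frac{d|\nu|(a)}{|1-\bar a\zeta|^\a}<\infty .
\]
The infimum of $[\nu]_\a$ is comparable to $\|\varphi\|_{\M_\a}$ (see Theorem \ref{thmult}).
\item In particular, $\varphi\in\M_1$ if and only if there are $a_j\in\D$ and $\lambda_j\in\mathbb C$ with
\[
\varphi(z)=\sum_j\frac{\lambda_j}{1-\bar a_jz}\qquad\text{and}\qquad
\sup_{\zeta\in\T}\sum_j\frac{|\lambda_j|}{|1-\bar a_j\zeta|}<\infty
\]
(see Corollary \ref{series}).
\item A function $\varphi\in H^\infty$ belongs to $\M_1$ if and only if
\[
\sup_{\zeta\in\T}\int_0^1U_\varphi(r\zeta)\,\frac{dr}{1-r}<\infty
\]
(see Theorem \ref{radial}).
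\item Let $\varphi\in\M_1$. Then $H_{\bar\varphi}:H^\infty\to L^\infty(\T)$ is compact if and only if it is weakly compact, and if and only if the integrals in (3) converge uniformly in $\zeta$ (see Theorem \ref{compact}).
\end{enumerate}
\end{theorem}

Statements (3) and (4) are the conditions that define $RM(1,\infty)$ and $RM(1,0)$ in \cite{ACR}, applied to the function $U_\varphi(z)/(1-|z|)$.

The difficulty in (1) is the necessity. The kernel estimates of Section 3 give, for each $\zeta$, a representing measure whose potential is bounded at $\zeta$. This measure depends on $\zeta$, and we need a single one. It is obtained in Section 4 from a decomposition of analytic functions dominated by a sum of indicators of Carleson boxes. The decomposition uses P.W. Jones's kernel for the $\bar\partial$-equation \cite{Jones}. Cutting along level sets is in the spirit of the analytic truncations of Jones and J. Bourgain \cite{Bourgain}, and of the atomic decomposition of tent spaces \cite{CMS}. Statements (1) and (2) are proved in Section 5.

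Section 6 deals with operators on $H^\infty$. It uses an estimate of the norm of a functional on the disc algebra by one entry of the modulus of its Hankel matrix. As a by-product, we compute the norm of $T_g$ on $H^\infty$ within a factor of $2$ (Corollary \ref{Tg}).

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\a$ and on an integer $N$ fixed below, and $a\asymp b$ if $a\lesssim b\lesssim a$. The disc algebra is $A$, with closed unit ball $B_A$. Normalized length on $\T$ is $m$, normalized area on $\D$ is $S$, and $f_r(z)=f(rz)$. Powers are principal branches.

\section{Definitions and basic facts}

In this section we fix the duality and the dyadic notation. We shall often use that
\begin{equation}\label{dil}
|1-u|\le 2|1-ru|,\qquad |u|\le1,\quad 0\le r\le1 .
\end{equation}

Write $(1-z)^{-\a}=\sum c_nz^n$. Given an analytic function $F$ and a polynomial $p$, set
\[
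\Lambda_F(p)=\sum_n\widehat p(n)\,\overline{\widehat F(n)}/c_n .
\]
A measure $\nu$ on $\cD$ \emph{represents} $F$ if $F=\int k_a^\a\,d\nu(a)$ in $\D$. Comparing Taylor coefficients, this means that $\Lambda_F(p)=\int p\,d\bar\nu$ for all $p$. By the Hahn--Banach theorem, $F\in\K_\a$ if and only if $\Lambda_F$ extends to an element of $A^*$, and then $\|F\|_{\K_\a}=\|\Lambda_F\|$. In particular, $\|F\|_{\K_\a}\le\|\nu\|$ for every representing measure on $\cD$.

If $F=\int F_x\,d\mu(x)$, with the $F_x$ uniformly bounded on compact sets, then
\begin{equation}\label{superpos}
\Lambda_F(p)=\int\Lambda_{F_x}(p)\,d\bar\mu(x).
\end{equation}
This and the closed graph theorem give the well-known identity
\begin{equation}\label{test}
\|\varphi\|_{\M_\a}=\sup_{\zeta\in\T}\|\varphi k_\zeta^\a\|_{\K_\a},
\end{equation}
whose right-hand side is finite exactly when $\varphi\in\M_\a$.

\begin{definition}
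Let $\Dy$ be the family of half-open dyadic arcs of $\T$, including $\T$, and put $|I|=m(I)$. For $I\in\Dy$ let $Q_I=\{r\xi:\xi\in I,\ 1-|I|\le r<1\}$ be the Carleson box, and let $z_I$ be $1-|I|$ times the midpoint of $I$. Thus $Q_\T=\D$ and $z_\T=0$. Fix an integer $N>\a$ and set
\[
\omega_I(z)=\Bigl(\frac{|I|}{|1-\bar z_Iz|}\Bigr)^N .
\]
The \emph{local norm} of $\Lambda\in A^*$ at $I$ is
\[
\beta_I(\Lambda)=\sup\{|\Lambda(f)|: f\in A,\ |f|\le\omega_I\text{ on }\D\}
=|I|^N\sup_{f\in B_A}|\Lambda(k_{z_I}^Nf)| .
\]
For $\zeta\in\T$, the family $\Dy(\zeta)$ consists of the dyadic arcs containing $\zeta$ and their neighbours of the same length. It has at most three arcs of each length.
\end{definition}

\begin{lemma}\label{dyadic}
Let $\zeta\in\T$.
\begin{enumerate}
\item If $I\in\Dy(\zeta)$, then $|1-\bar z_Iz|\asymp|I|+|\zeta-z|$ on $\D$. Moreover,
\[
\sum_{I\in\Dy(\zeta)}|I|^{-\a}\omega_I\lesssim|k_\zeta|^\a .
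\]
\item Let $w=(1-2^{-n})\zeta$. For each $a\in\D$ there is $I\in\Dy(\zeta)$ with $|I|\ge2^{-n}$, $a\in Q_I$ and $|k_w(a)|\lesssim1/|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion follows from $|\zeta-z_I|\lesssim|I|$ and $|1-\bar z_Iz|\ge\max\{|I|,|z-z_I|\}$. Since $N>\a$, the second one follows by summing two geometric series.

(2) Take the smallest $I\in\Dy(\zeta)$ with $|I|\ge2^{-n}$ and $a\in Q_I$. If $|I|=2^{-n}$, use $|k_w|\le2^n$. Otherwise either $1-|a|>|I|/2$, or $a\in Q_{I'}$ for a half $I'$ of $I$ that is not in $\Dy(\zeta)$. In both cases $|\zeta-a|\gtrsim|I|$, and \eqref{dil} finishes the proof.
\end{proof}

\section{Products and quotients of kernels}

The aim of this section is to represent the product and the quotient of two kernels. For $\a=1$ this is done by partial fractions. For general $\a$ we remove the singularities with point masses and represent the rest by an area integral. Area integrals of this type underlie known sufficient conditions for multipliers \cite{HMS,HM2}.

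Put $dS_\a=(1-|z|^2)^{\a-1}dS$ and $\R G=\a G+zG'$. Since $\int|z|^{2n}dS_\a=1/((n+\a)c_n)$, integration in polar coordinates shows that
\begin{equation}\label{repro}
\R G\,dS_\a\ \text{ represents }G\text{ whenever }\R G\in L^1(dS_\a).
\end{equation}
We shall also need the identity
\begin{equation}\label{Rk}
\R(k_b^\a h)=k_b^\a(\a k_bh+zh').
\end{equation}
For $a\in\cD$ and $t=|1-\bar az|$ we have $S_\a(\{t\le\rho\})\lesssim\rho^{\a+1}$. Hence, with constants depending also on $\gamma\geq0$,
\begin{equation}\label{int}
\int_{t\le\rho}\frac{dS_\a}{t^\gamma}\lesssim\rho^{\a+1-\gamma}\ \ (\gamma<\a+1),\qquad
\int_{t\ge\rho}\frac{dS_\a}{t^\gamma}\lesssim\rho^{\a+1-\gamma}\ \ (\gamma>\a+1).
\end{equation}
Finally, if $u,v$ lie in the closed right half-plane and $|u|\asymp|v|$, then $|u^\gamma-v^\gamma|\lesssim|u-v|\,|u|^{\gamma-1}$ for each fixed real $\gamma$. We use this without comment.

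\begin{lemma}\label{product}
If $a\in\cD$, $\zeta\in\T$ and $a\ne\zeta$, then $\|k_a^\a k_\zeta^\a\|_{\K_\a}\lesssim|1-\bar a\zeta|^{-\a}$.
\end{lemma}

\begin{proof}
We may assume that $\zeta=1$. Put $d=|1-a|$, $x=1-d/2$, $s=|1-z|$ and $t=|1-\bar az|$. Then $|z-a|\le t$ and $|s-t|\le d\le s+t$. Also $|1-xz|\ge\max\{d,s\}/2$. Define
\[
G=k_a^\a k_1^\a-k_a^\a(1)\,(k_1^\a-k_x^\a)-k_1^\a(a)\,(k_a^\a-k_x^\a).
\]
The subtracted terms have norm at most $4d^{-\a}$ in total. By \eqref{repro}, it is enough to prove that $\int|\R G|\,dS_\a\lesssim d^{-\a}$. By \eqref{Rk},
\[
\frac{\R G}{\a}=k_a^\a k_1^\a(k_a+k_1-1)-k_a^\a(1)\,(k_1^{\a+1}-k_x^{\a+1})-k_1^\a(a)\,(k_a^{\a+1}-k_x^{\a+1}).
\]

If $s\le d/2$, then $t\asymp d$. The two terms containing $k_1^{\a+1}$ combine into $k_1^{\a+1}(k_a^\a-k_a^\a(1))$, which is $O(s^{-\a}d^{-\a-1})$. Each remaining term obeys the same bound.

If $t\le d/2$, then $s\asymp d$. Combining the two terms containing $k_a^{\a+1}$, we get in the same way $|\R G|\lesssim t^{-\a}d^{-\a-1}$.

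If $s,t>d/2$, then $s\asymp t\asymp|1-xz|$, and both differences in parentheses are $O(d\,s^{-\a-2})$. Thus $|\R G|\lesssim s^{-2\a-1}+d^{1-\a}s^{-\a-2}$.

By \eqref{int}, each of the three regions contributes $O(d^{-\a})$.
\end{proof}

\begin{lemma}\label{quotient}
If $b,\zeta\in\T$, then $(1-\bar\zeta z)^\a k_b^\a$ is represented by a measure $\nu$ such that $\int|k_\zeta|^\a d|\nu|\lesssim1$.
\end{lemma}

\begin{proof}
Again let $\zeta=1$. If $b=1$, take the unit mass at $0$. Otherwise put $d=|1-b|$, $s=|1-z|$, $t=|b-z|$ and $h(z)=(1-z)^\a$. Write
\[
hk_b^\a=h(b)k_b^\a+G,\qquad G=(h-h(b))k_b^\a .
\]
The first term is represented by the mass $h(b)$ at $b$, and $|h(b)|\,|k_1(b)|^\a=1$. By \eqref{repro}, it remains to show that $\int s^{-\a}|\R G|\,dS_\a\lesssim1$. We have
\[
\frac{\R G}{\a}=k_b^\a\bigl(k_b\,(h-h(b))-z(1-z)^{\a-1}\bigr).
\]

If $t\le d/2$, then $s\asymp d$ and $|h-h(b)|\lesssim td^{\a-1}$. So $s^{-\a}|\R G|\lesssim d^{-1}t^{-\a}$.

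If $t>d/2$ and $s\le2d$, estimating each term separately gives $s^{-\a}|\R G|\lesssim d^{-1}s^{-\a}+d^{-\a}s^{-1}$.

If $s>2d$, then $t\asymp s$. From
\[
k_bh-z(1-z)^{\a-1}=(1-z)^{\a-1}k_b\,\bigl((1-z)^2+(\bar b-1)z^2\bigr)
\]
we obtain $s^{-\a}|\R G|\lesssim s^{-\a}+d\,s^{-\a-2}+d^\a s^{-2\a-1}$.

By \eqref{int}, each of the three regions contributes $O(1)$.
\end{proof}

\section{On the dual of the disc algebra}

In this section we construct one representing measure that is controlled by all the local norms of a functional. We begin with Jones's lemma \cite{Jones} (see also \cite[Chapter VIII]{Garnett}), and include the proof of the version we need.

\begin{lemma}\label{jones}
Let $\mu$ be a positive measure on $\D$ with $\mu(Q_I)\le C_0|I|$ for all $I\in\Dy$, whose support meets $\T$ in a finite set. Define
\[
h_a(z)=\int_{|b|\ge|a|}\frac{1+\bar bz}{1-\bar bz}\,d\mu(b),\qquad
K_\mu(z,a)=\frac{1-|a|^2}{(z-a)(1-\bar az)}\,e^{h_a(a)-h_a(z)} .
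\]
Then $(z-a)K_\mu(z,a)$ is a bounded analytic function of $z$ which equals $1$ at $z=a$. Moreover,
\[
\int|K_\mu(z,a)|\,d\mu(a)\le C(C_0)\qquad\text{for almost every }z\in\T .
\]
\end{lemma}

\begin{proof}
The first assertion holds because $\operatorname{Re}h_a\ge0$. For $|b|\ge|a|$ we have $1-|a|^2|b|^2\le2(1-|a|^2)$. Hence, by \cite[Lemma VI.3.3]{Garnett},
\[
\operatorname{Re}h_a(a)\le2\int\frac{1-|a|^2}{|1-\bar ba|^2}\,d\mu(b)\le C(C_0).
\]
Fix $z\in\T$ outside the support of $\mu$, and put $d\rho(b)=(1-|b|^2)|1-\bar bz|^{-2}d\mu(b)$. Then $\operatorname{Re}h_a(z)$ equals $Y(a):=\rho(\{|b|\ge|a|\})$. Since $\rho(\{Y\le y\})\le y$ for all $y\geq0$,
\[
\int|K_\mu(z,a)|\,d\mu(a)\le C\int e^{-Y}d\rho=C\int_0^\infty e^{-y}\rho(\{Y\le y\})\,dy\le C.\qedhere
\]
\end{proof}

The next result is the key to the paper. Its constant does not depend on how many boxes are involved or on how they are nested.

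\begin{proposition}\label{decomposition}
Let $\sigma_I\ge0$, $I\in\Dy$, with only finitely many of them nonzero. Suppose that $f\in A$ satisfies
\[
|f|\le V:=\sum_I\sigma_I\chi_{Q_I}\quad\text{on }\D .
\]
Then $f=\sum_If_I$, where $f_I\in H^\infty$ and $|f_I|\lesssim\sigma_I\omega_I$ on $\D$.
\end{proposition}

\begin{proof}
If $\sigma_\T=0$, then $f$ vanishes near the origin and there is nothing to prove. So assume that $\sigma_\T>0$.

\smallskip\noindent\emph{Step 1: the level regions.}
Put $v_I=\sum_{J\supset I}\sigma_J$, where $J=I$ is included. For $l\in\mathbb Z$, let $\St_l$ be the finite family of maximal dyadic arcs $J$ with $v_J\ge2^l$. For $J\in\St_l$ set
\[
\Omega_{l,J}=Q_J\setminus\bigcup_{J'\in\St_{l+1}}Q_{J'} .
\]
On this set $2^l\le V<2^{l+1}$. Only finitely many of these sets are nonempty, and they form a partition of $\D$. Each one is bounded by finitely many circular arcs and radial segments. Let
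\[
\gamma_l=\bigcup_{J\in\St_l}\partial\Omega_{l,J}\cap\D,
\]
and let $\mu_l$ be arc length on $\gamma_l$. By continuity,
\begin{equation}\label{fbound}
|f|\le2^{l+1}\quad\text{on }\overline{\Omega_{l,J}},\text{ and hence on }\gamma_l .
\end{equation}

We claim that $\mu_l(Q_I)\le C_0|I|$, with $C_0$ absolute. The set $\gamma_l$ lies in the union of the curves $\partial Q_J$, $J\in\St_l\cup\St_{l+1}$. Consider one of these two families of disjoint arcs. The arcs $J$ with $|J|\le|I|$ whose boxes touch $Q_I$ lie in $I$ or in its two neighbours, so they contribute $O(\sum|J|)=O(|I|)$. There are at most three larger arcs whose boxes touch $Q_I$, and each contributes $O(|I|)$. This proves the claim.

\smallskip\noindent\emph{Step 2: a common kernel.}
For $a\in\bigcup_l\gamma_l$, let $\kappa(a)$ be the smallest $l$ with $a\in\gamma_l$. Define
\[
K(z,a)=K_{\mu_{\kappa(a)}}(z,a),\qquad L(z,a)=\Bigl(\frac{1-|a|^2}{1-\bar az}\Bigr)^NK(z,a).
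\]
Split $\gamma_l$ according to the value $j\le l$ of $\kappa$. By \eqref{fbound} and Lemma \ref{jones}, for almost every $z\in\T$,
\begin{equation}\label{levelsum}
\int_{\gamma_l}|f(a)|\,|K(z,a)|\,|da|\le\sum_{j\le l}2^{j+1}\int|K_{\mu_j}(z,a)|\,d\mu_j(a)\lesssim2^l .
\end{equation}

\smallskip\noindent\emph{Step 3: the analytic pieces.}
For $\Omega=\Omega_{l,J}$, with its boundary positively oriented, define
\[
F_{l,J}(z)=f(z)\,\chi_{\overline\Omega}(z)+\frac1{2\pi i}\int_{\partial\Omega\cap\D}f(a)L(z,a)\,da,\qquad z\in\T .
\]
This function is bounded by \eqref{levelsum}. For a polynomial $p$, Cauchy's formula gives $\int_\T L(z,a)p(z)\,dz=2\pi i\,p(a)$. Therefore, by the theorems of Fubini and Cauchy,
\[
\int_\T F_{l,J}\,p\,dz=\int_{\overline\Omega\cap\T}fp\,dz+\int_{\partial\Omega\cap\D}fp\,da=\int_{\partial\Omega}fp\,dz=0 .
\]
Thus $F_{l,J}\in H^\infty$. Each boundary piece inside $\D$ belongs to two regions, with opposite orientations and the same kernel $L$. Consequently
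\begin{equation}\label{sumF}
\sum_l\sum_{J\in\St_l}F_{l,J}=f .
\end{equation}

Now fix $I\in\Dy$. If $a\in\overline{Q_I}\cap\D$ and $z\in\T$, then $1-|a|\le|I|$ and $|1-\bar z_Iz|\le|1-\bar az|+C|I|$. It follows that
\[
\frac{1-|a|^2}{|1-\bar az|}\lesssim\frac{|I|}{|1-\bar z_Iz|},\qquad\text{so}\qquad|L(z,a)|\lesssim\omega_I(z)\,|K(z,a)| .
\]
Also $\chi_{\overline I}\lesssim\omega_I$ on $\T$. Apart from finitely many points, a point of $\gamma_l$ lies on the boundary of at most two regions, and a point of $\T$ lies on the boundary of only one. Hence \eqref{fbound} and \eqref{levelsum} yield
\begin{equation}\label{local}
\sum_{J\in\St_l,\ J\subset I}|F_{l,J}|\lesssim2^l\omega_I\qquad\text{almost everywhere on }\T .
\end{equation}

\smallskip\noindent\emph{Step 4: distributing the pieces.}
Let $\tau_{I,l}$ be the length of the interval
\[
(v_I-\sigma_I,\,v_I]\cap(2^{l-1},2^l].
\]
Clearly $\sum_l\tau_{I,l}=\sigma_I$. If $J\in\St_l$, the intervals $(v_I-\sigma_I,v_I]$ with $I\supset J$ form a partition of $(0,v_J]$, and $v_J\ge2^l$. So $\sum_{I\supset J}\tau_{I,l}=2^{l-1}$. Define
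\[
f_I=\sum_l2^{1-l}\tau_{I,l}\sum_{J\in\St_l,\ J\subset I}F_{l,J}.
\]
Then $\sum_If_I=f$ by \eqref{sumF}. By \eqref{local}, $|f_I|\lesssim\sum_l\tau_{I,l}\,\omega_I=\sigma_I\omega_I$ on $\T$. The maximum principle, applied to $(1-\bar z_Iz)^Nf_I$, extends this inequality to $\D$.
\end{proof}

\begin{theorem}\label{simultaneous}
For every $\Lambda\in A^*$ there is a measure $\nu$ on $\cD$ such that $\Lambda(f)=\int f\,d\nu$ for $f\in A$, and
\begin{equation}\label{simul}
\int_{\cD}u\,d|\nu|\lesssim\sum_I\sigma_I\,\beta_I(\Lambda)
\end{equation}
whenever $u\in C(\cD)$ and $0\le u\le\sum_I\sigma_I\chi_{Q_I}$ on $\D$, the sum being finite and $\sigma_I\geq0$.
\end{theorem}

\begin{proof}
For $u\in C(\cD)$, let $q(u)$ be the infimum of $\sum\sigma_I\beta_I(\Lambda)$ over all finite sums of this kind with $|u|\le\sum\sigma_I\chi_{Q_I}$ on $\D$. Then $q$ is a seminorm, and $q(u)\le\|\Lambda\|\,\|u\|_\infty$.

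Let $f\in A$ satisfy $|f|\le\sum\sigma_I\chi_{Q_I}$, and decompose it as in Proposition \ref{decomposition}. The dilations $(f_I)_r$ belong to $A$, and $|(f_I)_r|\lesssim\sigma_I\omega_I$ by \eqref{dil}. Hence $|\Lambda(f_r)|\lesssim\sum\sigma_I\beta_I(\Lambda)$. Letting $r\to1$, we obtain $|\Lambda(f)|\le Cq(f)$.

By the Hahn--Banach theorem, $\Lambda$ extends to $C(\cD)$ with the same bound. The extension is given by a measure $\nu$. For $u\ge0$,
\[
\int u\,d|\nu|=\sup\Bigl\{\Bigl|\int v\,d\nu\Bigr|:v\in C(\cD),\ |v|\le u\Bigr\}\le Cq(u).\qedhere
\]
\end{proof}

\section{Description of the multipliers}

We can now prove the main result. Since $1\in\K_\a$, every multiplier belongs to $\K_\a$. By Section 2, so does every function with a representing measure on $\cD$.

\begin{theorem}\label{thmult}
Let $\a>0$ and $\varphi\in\K_\a$. The following are equivalent:
\begin{enumerate}
\item $\varphi\in\M_\a$.
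\item $B(\varphi):=\sup_{\zeta\in\T}\sum_{I\in\Dy(\zeta)}|I|^{-\a}\beta_I(\Lambda_\varphi)<\infty$.
\item $\varphi$ is represented by a measure $\nu$ on $\cD$ with $[\nu]_\a<\infty$.
\end{enumerate}
Moreover, $\|\varphi\|_{\M_\a}\asymp B(\varphi)\asymp\inf_\nu[\nu]_\a$.
\end{theorem}

\begin{proof}
(1) implies (2). Fix $\zeta\in\T$. Write $\varphi k_\zeta^\a=\int_\T k_b^\a\,d\mu(b)$ with $\|\mu\|\le2\|\varphi\|_{\M_\a}$. Then
\[
\varphi(z)=\int_\T(1-\bar\zeta z)^\a k_b^\a(z)\,d\mu(b).
\]
By Lemma \ref{quotient} and \eqref{superpos},
\begin{equation}\label{hankel}
|\Lambda_\varphi(f)|\lesssim\|\varphi\|_{\M_\a}\,\|(1-\bar\zeta z)^\a f\|_\infty
\end{equation}
for all polynomials $f$, and so for all $f\in A$. Choose $f_I\in A$ with $|f_I|\le\omega_I$ and $\Lambda_\varphi(f_I)\ge\beta_I(\Lambda_\varphi)/2$. Apply \eqref{hankel} to $f=\sum|I|^{-\a}f_I$, where $I$ runs over a finite part of $\Dy(\zeta)$. By Lemma \ref{dyadic}(1), $\|(1-\bar\zeta z)^\a f\|_\infty\lesssim1$. Therefore $B(\varphi)\lesssim\|\varphi\|_{\M_\a}$.

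(2) implies (3). Let $\nu$ be the measure that Theorem \ref{simultaneous} provides for $\Lambda_\varphi$, so that $\bar\nu$ represents $\varphi$. Fix $\zeta\in\T$ and put $w_n=(1-2^{-n})\zeta$. By Lemma \ref{dyadic}(2),
\[
|k_{w_n}|^\a\lesssim\sum_{I\in\Dy(\zeta),\ |I|\ge2^{-n}}|I|^{-\a}\chi_{Q_I}\quad\text{on }\D .
\]
Thus \eqref{simul} gives $\int|k_{w_n}|^\a d|\nu|\lesssim B(\varphi)$. By Fatou's lemma, $\int|k_\zeta|^\a d|\nu|\lesssim B(\varphi)$. Since $\nu$ does not depend on $\zeta$, we conclude that $[\bar\nu]_\a\lesssim B(\varphi)$.

(3) implies (1). The measure $\nu$ has no mass at any point $\zeta\in\T$, and $\varphi k_\zeta^\a=\int k_a^\a k_\zeta^\a\,d\nu(a)$. By Lemma \ref{product} and \eqref{superpos}, $\|\varphi k_\zeta^\a\|_{\K_\a}\lesssim[\nu]_\a$. Now use \eqref{test}.
\end{proof}

When $\a\ge1$ the measure can be made discrete. The argument is the usual successive approximation (compare \cite{Bonsall}).

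\begin{corollary}\label{series}
Let $\a\ge1$. Then $\varphi\in\M_\a$ if and only if $\varphi=\sum_j\lambda_jk_{a_j}^\a$, with $a_j\in\D$ and
\[
\sup_{\zeta\in\T}\sum_j\frac{|\lambda_j|}{|1-\bar a_j\zeta|^\a}<\infty .
\]
The infimum of these suprema is comparable to $\|\varphi\|_{\M_\a}$.
\end{corollary}

\begin{proof}
Only the necessity needs a proof. Let $\nu$ represent $\varphi$ with $[\nu]_\a\lesssim\|\varphi\|_{\M_\a}$. For $a\in\T$ we have $\int_\T|1-\bar a\zeta|^{-\a}dm(\zeta)=\infty$. So Tonelli's theorem gives
\begin{equation}\label{nomass}
|\nu|(\T)=0 .
\end{equation}

Given $0<\varepsilon<1/4$, partition $\D$ into Borel sets $E_j\subset\{|a-a_j|<\varepsilon(1-|a_j|)\}$. Let $C_j$ be the circle $|b-a_j|=(1-|a_j|)/2$. The function $a\mapsto k_a^\a(z)$ is harmonic. By Poisson's formula, for $a\in E_j$ the difference $k_a^\a-k_{a_j}^\a$ is represented by a measure on $C_j$ of total variation $O(\varepsilon)$. Moreover, $|\zeta-b|\asymp|\zeta-a_j|$ for all $\zeta\in\T$ and all $b$ on or inside $C_j$. Hence
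\[
\varphi=\sum_j\nu(E_j)k_{a_j}^\a+\varphi_1,
\]
where the discrete measure has $[\,\cdot\,]_\a\lesssim[\nu]_\a$, and $\varphi_1$ is represented by a measure $\nu_1$ on $\D$ with $[\nu_1]_\a\le C\varepsilon[\nu]_\a$. Choose $\varepsilon$ with $C\varepsilon\le1/2$ and iterate. The remainders tend to zero because $\|\nu_n\|\le2^\a[\nu_n]_\a$.
\end{proof}

\section{Boundedness and compactness of operators on $H^\infty$}

From now on $\a=1$ and $N=2$. If $\varphi\in H^\infty$, then $P(\bar\varphi f)(w)=\int f\,\overline{\varphi k_w}\,dm$. So the Toeplitz operator $f\mapsto P(\bar\varphi f)$ has norm $\sup_{w\in\D}\|\varphi k_w\|_{\K_1}=\|\varphi\|_{\M_1}$ on $H^\infty$. It is bounded exactly when $H_{\bar\varphi}:H^\infty\to L^\infty(\T)$ is bounded. General symbols reduce to this case: if $u\in L^\infty(\T)$ and $f\mapsto P(uf)$ is bounded on $H^\infty$, then $Pu\in H^\infty$, and $u-Pu=\bar\varphi$ with $\varphi\in\M_1$.

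\subsection{The modulus of a Hankel matrix}

We need a way of computing local norms. The next proposition can be read as an $L^1$ version of Nehari's theorem. Spectral measures of Hankel operators at a distinguished vector play a central role in the work of P. G\'erard and S. Grellier \cite{GG}. The test function below is the one from Szeg\H o's extremal problem. We identify $\ell^2$ with $H^2$.

\begin{proposition}\label{modulus}
Let $\Lambda\in A^*$, and assume that the Hankel matrix $\Gamma=(\Lambda(z^{j+l}))_{j,l\ge0}$ is bounded. Then
\[
\|\Lambda\|\le\langle|\Gamma|1,1\rangle\le2\|\Lambda\| .
\]
\end{proposition}

\begin{proof}
By Nehari's theorem \cite[Chapter 1]{Peller}, there is $u\in L^\infty(\T)$ with $\Lambda(f)=\int zfu\,dm$. Then $\Gamma$ is the matrix of $H_uf=(\mathrm{Id}-P)(uf)$, so $|\Gamma|=|H_u|$. By duality, $\|\Lambda\|=\operatorname{dist}_{L^1}(u,H^1)$.

Let $p\in B_A$, and let $M$ be multiplication by $p$ on $H^2$. Since $H_u(pf)=(\mathrm{Id}-P)(pH_uf)$, we have $M^*|\Gamma|^2M\le|\Gamma|^2$. As $MM^*\le\mathrm{Id}$,
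\[
(M^*|\Gamma|M)^2\le M^*|\Gamma|^2M\le|\Gamma|^2 .
\]
The square root is operator monotone, so $\langle|\Gamma|p,p\rangle\le\langle|\Gamma|1,1\rangle$. The matrix $\Gamma$ is symmetric, so $|\Gamma^*|$ is the entrywise conjugate of $|\Gamma|$. The polar decomposition now gives
\[
|\Lambda(p)|^2=|\langle\Gamma p,1\rangle|^2\le\langle|\Gamma|p,p\rangle\,\langle|\Gamma^*|1,1\rangle\le\langle|\Gamma|1,1\rangle^2 .
\]
This is the first inequality.

For the second one, let $v\in u+H^1$ and $t>0$. Let $O$ be the outer function with $|O|^{-2}=1+|v|^2/t^2$ and $O(0)>0$, and put $f=O(0)O$. Then $(u-v)f\in H^1\cap L^\infty$, so $\|H_uf\|_2\le\|vf\|_2$. By the spectral theorem,
\begin{align*}
\bigl\langle|\Gamma|^2(t^2+|\Gamma|^2)^{-1}1,1\bigr\rangle
&=\min_{h\in H^2}\bigl(\|1-h\|_2^2+t^{-2}\|H_uh\|_2^2\bigr)\le\|1-f\|_2^2+t^{-2}\|vf\|_2^2\\
&=1-O(0)^2\le-\log O(0)^2=\int_\T\log\Bigl(1+\frac{|v|^2}{t^2}\Bigr)dm .
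\end{align*}
Integrate in $t$, using $\int_0^\infty\frac{s^2}{t^2+s^2}\,dt=\frac\pi2s$ and $\int_0^\infty\log(1+s^2/t^2)\,dt=\pi s$ for $s\ge0$. We obtain $\langle|\Gamma|1,1\rangle\le2\|v\|_1$. It remains to take the infimum over $v$.
\end{proof}

Applied to integration operators, this evaluates the criterion of \cite{CPPR}. The result is a formula in terms of the moments of $g'$, rather than a geometric description of $g$.

\begin{corollary}\label{Tg}
For $g$ analytic in $\D$ and $z\in\D$, let $\Gamma_{g,z}=\bigl(\int_0^zw^{j+l}g'(w)\,dw\bigr)_{j,l\ge0}$. Then, the value $+\infty$ being allowed,
\[
\|T_g\|_{H^\infty\to H^\infty}\le\sup_{z\in\D}\langle|\Gamma_{g,z}|1,1\rangle\le2\|T_g\|_{H^\infty\to H^\infty}.
\]
\end{corollary}

\begin{proof}
The entries of $\Gamma_{g,z}$ are $O(|z|^{j+l})$, so this matrix is bounded. It is the Hankel matrix of the functional $f\mapsto T_g(f)(z)$. By dilation, that functional has the same norm on $A$ and on $H^\infty$.
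\end{proof}

\subsection{A radial test for multipliers}

For $\varphi\in H^\infty$ put $\psi=(\varphi-\varphi(0))/z$, so that $\Lambda_\psi(f)=\int zf\bar\varphi\,dm$.

\begin{lemma}\label{berezin}
If $\zeta\in\T$, $I\in\Dy(\zeta)$ and $|I|/2\le1-r\le|I|$, then $U_\varphi(r\zeta)\asymp|I|^{-1}\beta_I(\Lambda_\psi)$.
\end{lemma}

\begin{proof}
Let $w=r\zeta$ and $\phi_w(z)=(w-z)/(1-\bar wz)$. The map $f\mapsto(1-|w|^2)^{1/2}k_w\cdot(f\circ\phi_w)$ is a unitary involution of $L^2(\T)$ which preserves $H^2$. It intertwines the Hankel operators with symbols $\bar\varphi$ and $\overline{\varphi\circ\phi_w}$. Hence $U_\varphi(w)=U_{\varphi\circ\phi_w}(0)$.

On $\T$, the product of $\phi_w$ and the Poisson kernel at $w$ equals $-(1-|w|^2)zk_w^2$. So Proposition \ref{modulus} and a change of variable give
\[
U_\varphi(w)\asymp\sup_{f\in B_A}\Bigl|\int_\T zf\,\overline{\varphi\circ\phi_w}\,dm\Bigr|
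=(1-|w|^2)\sup_{f\in B_A}|\Lambda_\psi(k_w^2f)| .
\]
Finally, $1-|w|^2\asymp|I|$ and $|k_w|\asymp|k_{z_I}|$ on $\D$.
\end{proof}

\begin{theorem}\label{radial}
For every $\varphi\in H^\infty$, the value $+\infty$ being allowed,
\[
\|\varphi\|_{\M_1}\asymp|\varphi(0)|+\sup_{\zeta\in\T}\int_0^1U_\varphi(r\zeta)\,\frac{dr}{1-r}.
\]
\end{theorem}

\begin{proof}
If $\nu$ represents $\varphi$, then $\bar a\,d\nu(a)$ represents $\psi$, and $|\varphi(0)|\le2[\nu]_1$. Also $z\in\M_1$, because $zk_\zeta=\zeta(k_\zeta-1)$. By Theorem \ref{thmult},
\[
\|\varphi\|_{\M_1}\asymp|\varphi(0)|+\|\psi\|_{\M_1}\asymp|\varphi(0)|+B(\psi).
\]
By Lemma \ref{berezin}, $B(\psi)$ is comparable to the supremum in the statement.
\end{proof}

\begin{remark}
Proposition \ref{modulus} gives $|\varphi'(0)|\le U_\varphi(0)$, and hence $(1-|w|^2)|\varphi'(w)|\le U_\varphi(w)$. So Theorem \ref{radial} contains the theorem that multipliers have bounded radial variation. If $\varphi$ is inner, then $|H_{\bar\varphi}|$ is the projection onto $H^2\ominus\varphi H^2$, and $U_\varphi=1-|\varphi|^2$. The test becomes
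\[
\sup_{\zeta\in\T}\int_0^1\frac{1-|\varphi(r\zeta)|^2}{1-r}\,dr<\infty,
\]
which by \cite{HV} is another form of \eqref{frostman}.
\end{remark}

\subsection{Compactness and weak compactness}

We finish with the little-o version of Theorem \ref{radial}.

\begin{theorem}\label{compact}
Let $\varphi\in\M_1$. The following are equivalent:
\begin{enumerate}
\item $H_{\bar\varphi}:H^\infty\to L^\infty(\T)$ is compact.
\item $H_{\bar\varphi}:H^\infty\to L^\infty(\T)$ is weakly compact.
\item $\displaystyle\lim_{\rho\to1^-}\sup_{\zeta\in\T}\int_\rho^1U_\varphi(r\zeta)\,\frac{dr}{1-r}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu$ be the measure that Theorem \ref{simultaneous} provides for $\Lambda_\psi$. As in the proof of Theorem \ref{thmult}, $[\nu]_1<\infty$, and so $|\nu|(\T)=0$ by \eqref{nomass}. For $f\in H^\infty$, the Poisson extension of $H_{\bar\varphi}f$ at $w$ is $\bar w\int zfk_w\bar\varphi\,dm$. By dilation, this equals $\bar w\int fk_w\,d\nu$. Taking radial limits with the help of \eqref{dil}, we get
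\begin{equation}\label{normH}
\|H_{\bar\varphi}f\|_\infty=\sup_{\zeta\in\T}\Bigl|\int fk_\zeta\,d\nu\Bigr| .
\end{equation}
By Lemma \ref{berezin}, (3) holds if and only if
\[
\eta(s):=\sup_{\zeta\in\T}\sum_{I\in\Dy(\zeta),\ |I|\le s}|I|^{-1}\beta_I(\Lambda_\psi)\longrightarrow0\qquad\text{as }s\to0 .
\]

Assume (3). Let $R>0$ and $w=(1-2^{-n})\zeta$. By Lemma \ref{dyadic}(2),
\[
(|k_w|-R)_+\lesssim\sum_{I\in\Dy(\zeta),\ 2^{-n}\le|I|\le C/R}|I|^{-1}\chi_{Q_I}.
\]
So \eqref{simul} and Fatou's lemma give $\int(|k_\zeta|-R)_+\,d|\nu|\lesssim\eta(C/R)$. Thus the family $\{k_\zeta\}$ is uniformly integrable, and $\zeta\mapsto k_\zeta$ is continuous from $\T$ into $L^1(|\nu|)$. By \eqref{normH} and the Arzel\`a--Ascoli theorem, (1) holds. It is clear that (1) implies (2).

Assume now that (3) fails. Then there are $\varepsilon>0$, points $\zeta_n\to\zeta$, finite families $\mathcal F_n\subset\Dy(\zeta_n)$ of arcs of length at most $1/n$, and functions $f_I\in A$ with $|f_I|\le\omega_I$, such that $\sum_{I\in\mathcal F_n}|I|^{-1}\Lambda_\psi(f_I)\ge\varepsilon$. Put
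\[
g_n=(1-\bar\zeta_nz)\sum_{I\in\mathcal F_n}|I|^{-1}f_I .
\]
Then $\int g_nk_{\zeta_n}\,d\nu\ge\varepsilon$. By Lemma \ref{dyadic}(1), $|g_n(z)|\lesssim\min\{1,1/(n|z-\zeta_n|)\}$. Since $|\nu|(\T)=0$, we can choose integers $m_n\geq1$ so large that the functions
\[
h_n=g_n\cdot\Bigl(1-\Bigl(\frac{1+\bar\zeta z}2\Bigr)^{m_n}\Bigr)
\]
satisfy $|\int h_nk_{\zeta_n}\,d\nu|\ge\varepsilon/2$. The sequence $\{h_n\}$ is bounded in $A$ and tends to $0$ at every point of $\cD$. It is therefore weakly null in $A$, and so in $H^\infty$. By \eqref{normH}, $\|H_{\bar\varphi}h_n\|_\infty\ge\varepsilon/2$. Bourgain \cite{Bourgain} proved that $H^\infty$ has the Dunford--Pettis property: weakly compact operators on it send weakly null sequences to norm null sequences. Hence (2) fails.
\end{proof}

\end{document}
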